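\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\St}{St}
\def\tg{\tilde G}
\def\rl{\mathbf r_\ell}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\s{\mathfrak s}
\def\X{\mathcal X}
\def\R{\mathcal R}
\def\LJ{\mathrm{LJ}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Modular $L$-packets and basic sets for $p$-adic special linear groups and their inner forms}
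\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a central division algebra over a non-archimedean local field of residue characteristic $p$. For every prime $\ell\neq p$ we determine how the irreducible $\ell$-modular representations of $\GL_m(D)$ restrict to $\SL_m(D)$, and thereby classify those of $\SL_m(D)$. The classification comes from an explicit unitriangular basic set of $\ell$-adic representations.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. Let $D$ be a central division $F$-algebra of dimension $d^2$, let $\tg=\GL_m(D)$, and let $G=\SL_m(D)$ be the kernel of the reduced norm. The irreducible representations of $G$ fall into \emph{$L$-packets}, each consisting of the constituents of one irreducible representation of $\tg$. Over the complex numbers the packets were described by Gelbart and Knapp \cite{GK} and Tadi\'c \cite{Ta92} for $D=F$, and by Hiraga and Saito \cite{HS} and Aubert, Baum, Plymen and Solleveld \cite{ABPS} in general.

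Now let $k=\overline{\mathbb F}_\ell$ with $\ell\ne p$. The irreducible $k$-representations of $\tg$ were classified by Vign\'eras \cite{V98} for $D=F$ and by M\'inguez and S\'echerre \cite{MS} for all $D$. Less is known about $G$. Cui \cite{Cui} constructed the cuspidal $k$-representations of $\SL_n(F)$ and proved that supercuspidal supports are unique. The packets of $\SL_2(F)$ were found by Cui, Lanard and Lu \cite{CLL} away from characteristic $2$, and by Henniart and Vign\'eras \cite{HV} without restriction. As far as we know, the packets have not been determined in higher rank. The difficulty is that a complex packet is governed by the characters of $F^\times$ that fix a given representation of $\tg$. Over $k$ there is no character of order $\ell$, and yet $\ell$ may divide the size of a packet.

The irreducible $k$-representations $Z(\m)$ of $\tg$ are labelled by multisets $\m$ of segments. A segment amounts to a pair $[\sigma,r]$, where $r\geq1$ and $\sigma$ is an irreducible $k$-representation of the Weil group $W_F$ (see \S\ref{sec:rem}). Let $\X$ be the group of smooth characters $F^\times\to\overline{\mathbb Q}_\ell^\times$ of finite order, viewed also as characters of $W_F$. Write $\chi_\ell$ for the $\ell$-part of $\chi\in\X$. We denote by $X(\m)$ the set of $\chi\in\X$ such that:
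\begin{itemize}
\item twisting by the reduction of $\chi$ modulo $\ell$ fixes $\m$, and
\item whenever $[\sigma,r]$ has multiplicity $c$ in $\m$, the representation $\sigma$ is induced from the kernel of $\chi_\ell^{\,c}$.
\end{itemize}

\begin{main}\label{A}
Let $\ell\neq p$ and let $Z(\m)$ be an irreducible $k$-representation of $\tg$. Then $X(\m)$ is a finite group, $Z(\m)$ is induced from the kernel of $\chi\circ\Nrd$ if and only if $\chi\in X(\m)$, and
\[
\dim_k\End_G(Z(\m))=|X(\m)|.
\]
If $D=F$, the restriction of $Z(\m)$ to $G$ is a sum of $|X(\m)|$ distinct irreducible representations, permuted simply transitively by the quotient of $F^\times$ dual to $X(\m)$.
\end{main}

For $D\neq F$ the restriction can have multiplicities. The next theorem reduces their computation to the known case of characteristic zero, and so completes the classification.

\begin{main}\label{B}
Let $\ell\ne p$. For each $\m$, Formula \eqref{eq:lift} below defines an integral irreducible $\ell$-adic representation $\hat\pi(\m)$ of $\tg$ whose packet is in $\tg$-equivariant, multiplicity preserving bijection with that of $Z(\m)$. As $\m$ runs over representatives of the twist classes, the packets of the $\hat\pi(\m)$ form a unitriangular basic set for $G$.

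In particular, every $k$-representation of $G$ of finite length is, in the Grothendieck group, the reduction of a virtual integral $\ell$-adic representation.
\end{main}

The last assertion settles, for all inner forms of $\SL_n$, the problem of virtual lifting mentioned in the introduction of \cite{HV}, where $\SL_2(F)$ is treated. There is no hypothesis on the characteristic of $F$, and both $p$ and $\ell$ may divide $md$.

The method comes from finite groups. Kleshchev and Tiep \cite{KT} found the branching rule from $\GL_n(q)$ to $\SL_n(q)$, and Denoncin \cite{De} built stable unitriangular basic sets for the finite special linear and unitary groups. The idea that we take from \cite{De}, where it is developed from \cite{KT}, is to give up the obvious lift of a modular parameter. One perturbs that lift by an $\ell$-element, in such a way that the leading term of its reduction is unchanged while its stabiliser under twisting becomes as large as possible.

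Three new points arise over $F$. The $\ell$-part of $X(\m)$ need not be cyclic, so the $\ell$-element has to be replaced by a representation of a non-abelian $\ell$-group. For $D\neq F$ the lengths of the segments must be changed as well. Finally, the count of conjugacy classes that gives the upper bound in \cite{KT,De} is not available, and we use Jacquet modules and types instead.

Section \ref{sec:gen} gives a criterion for a basic set to descend from $\tg$ to $G$. Section \ref{sec:rem} states the results on $\GL_m(D)$ that we need. Section \ref{sec:main} proves the two theorems. It ends by showing that, in contrast with \cite{De}, a basic set stable under all automorphisms need not exist.

\section{Unitriangular basic sets and restriction}\label{sec:gen}

\subsection{Reduction and unitriangularity}

All representations are smooth. We put $K=\overline{\mathbb Q}_\ell$, and $R$ stands for $K$ or $k$. The $\ell$-part and the $\ell'$-part of an integer, a character or a torsion abelian group are indicated by subscripts.

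An integral $K$-representation $V$ of finite length of a reductive $p$-adic group, or of $W_F$, has a reduction $\rl(V)$ in the Grothendieck group of $k$-representations of finite length. It does not depend on the choice of a lattice \cite[II.5.11]{V96}. Reduction commutes with parabolic induction and with restriction from $\tg$ to $G$. We say that $V$ \emph{lifts} $\pi$ if $\rl(V)=\pi$.

\begin{definition}
A \emph{unitriangular basic set} for $G$ is a family $(\hat\tau)_{\tau\in\Irr_k(G)}$ of integral irreducible $K$-representations with the following property. For some map $\lambda$ from $\Irr_k(G)$ to a finite partially ordered set, each $\rl(\hat\tau)-\tau$ is a sum of irreducible representations $\tau'$ with $\lambda(\tau')<\lambda(\tau)$.
\end{definition}

The $\rl(\hat\tau)$ then form a basis of the Grothendieck group.

\subsection{Clifford theory}

Let $\Gamma$ be a product of groups $\GL_{m_i}(D)$, or $W_F$. Let $\delta:\Gamma\to F^\times$ be the product of the reduced norms, or the reciprocity map, and put $\Gamma^1=\ker\delta$. For $\chi\in\X$ we write $\chi\pi$ for the twist of $\pi$ by $\chi\circ\delta$, or by its reduction when $R=k$. For a finite subgroup $Y$ of $\X$, let $\Gamma_Y$ be the common kernel of the $\chi\circ\delta$ with $\chi\in Y$, and put $\Gamma_\chi=\Gamma_{\langle\chi\rangle}$. A representation $V$ is induced from $\Gamma_\chi$ exactly when it has a \emph{$\chi$-grading}
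\[
V=\bigoplus_{z\in\chi(F^\times)}V_z,\qquad gV_z=V_{\chi(\delta(g))z}.
\]

We use the following facts from \cite[\S\S2--3]{HV}. If $\pi\in\Irr_R(\Gamma)$, then $\pi|_{\Gamma^1}$ is semisimple of finite length. Its distinct constituents form one $\Gamma$-orbit. We denote their number by $\kappa(\pi)$ and their common multiplicity by $\mu(\pi)$. Every irreducible $R$-representation of $G$ occurs in some $\pi\in\Irr_R(\tg)$, and $\pi$ is unique up to twist by a character of $F^\times$.

\begin{definition}
Let $F^\times_\pi$ be the kernel of the conjugation action of $\Gamma/\Gamma^1=F^\times$ on $\End_{\Gamma^1}(\pi)$. We let $X(\pi)$ be the group of those $\chi\in\X$ that are trivial on $F^\times_\pi$.
\end{definition}

This group does not change when $\pi$ is twisted.

\begin{lem}\label{lem:X}
Let $\pi\in\Irr_R(\Gamma)$.
\begin{enumerate}
\item We have $|X(\pi)|=\dim\End_{\Gamma^1}(\pi)=\kappa(\pi)\mu(\pi)^2$. If $\mu(\pi)=1$, then $F^\times/F^\times_\pi$ permutes the constituents simply transitively.
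\item If the order of $\chi$ is invertible in $R$, then $\chi\in X(\pi)$ if and only if $\chi\pi\cong\pi$.
\item Let $Y\leq\X$ be finite, and suppose that $Y$ is cyclic, or that $R=k$ and $Y$ is an $\ell$-group. Then $\pi|_{\Gamma_Y}$ is multiplicity free, and $Y\leq X(\pi)$ if and only if $\pi$ is induced from $\Gamma_Y$.
\item For an outer tensor product, $X(\pi_1\otimes\pi_2)=X(\pi_1)\cap X(\pi_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A=\End_{\Gamma^1}(\pi)$ and $\mu=\mu(\pi)$. Since $\pi$ is finitely generated over $\Gamma^1$, the group $F^\times_\pi$ is open. The algebra $A$ is a product of $\kappa(\pi)$ copies of $M_\mu(R)$, permuted transitively by $F^\times$. The stabiliser $S$ of a factor acts on it through an irreducible projective representation $x\mapsto u_x$ of degree $\mu$.

The $u_x$ span $M_\mu(R)$ and commute up to scalars, so they are eigenvectors for $S$. They are invertible, and $S$ fixes only the scalars, so the eigenspaces are lines. Thus the eigencharacters form a group of $\mu^2$ homomorphisms $S\to R^\times$. It follows that $\mu$ is invertible in $R$ and that $M_\mu(R)$ is the regular representation of $S/F^\times_\pi$. Hence
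\begin{equation}\label{eq:reg}
A\text{ is the regular representation of }F^\times/F^\times_\pi .
\end{equation}
This gives (a). It also gives (b), as an isomorphism $\chi\pi\cong\pi$ is an eigenvector in $A$.

The same argument applies to $\Gamma_Y$ in place of $\Gamma^1$. The multiplicity in $\pi|_{\Gamma_Y}$ is therefore invertible in $R$, divides $|Y|$, and is the degree of an irreducible projective representation of a subgroup of $\Gamma/\Gamma_Y$. Under either hypothesis of (c) it equals $1$. The number of constituents is then $\dim A^{\Gamma_Y}$, which is $|X(\pi)\cap Y|$ by \eqref{eq:reg}. It equals $|Y|$ exactly when $\pi$ is induced from $\Gamma_Y$.

For (d), the algebra attached to $\pi_1\otimes\pi_2$ consists of the elements of $A_1\otimes A_2$ fixed by all $(x,x^{-1})$. By \eqref{eq:reg} this is the regular representation of $F^\times/F^\times_{\pi_1}F^\times_{\pi_2}$.
\end{proof}

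When $R=k$, twisting does not detect $X(\pi)_\ell$. We detect it by multiplicity one, in the spirit of \cite[Remark 2.6]{De}.

\begin{lem}\label{lem:one}
Let $\Gamma$ be as above, or a finite group. Let $H$ be an open normal subgroup such that $\Gamma/H$ is a finite cyclic $\ell$-group, and let $V$ be a $k$-representation of $H$ of finite length. If $\pi\in\Irr_k(\Gamma)$ has multiplicity one in $\Ind_H^\Gamma V$, then $\pi$ is induced from $H$.
\end{lem}

\begin{proof}
By exactness we may take $V$ irreducible. Choose $\pi'\in\Irr_k(\Gamma)$ containing $V$. Its restriction to $H$ is a sum of $c$ distinct conjugates of $V$, for some $c$. Then $(\Ind V)^{\oplus c}\cong\pi'\otimes k[\Gamma/H]$, which has $|\Gamma/H|$ composition factors, all isomorphic to $\pi'$. So $\pi'=\pi$ and $c=|\Gamma/H|$.
\end{proof}

\begin{cor}\label{cor:one}
Let $\pi\in\Irr_k(\Gamma)$.
\begin{enumerate}
\item If $\hat\pi\in\Irr_K(\Gamma)$ is integral and $\pi$ has multiplicity one in $\rl(\hat\pi)$, then $X(\hat\pi)_\ell\leq X(\pi)$.
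\item If $\Gamma=\tg$ and an irreducible representation $\pi_1\otimes\dots\otimes\pi_t$ has multiplicity one in a Jacquet module of $\pi$, then $X(\pi)_\ell\leq X(\pi_i)$ for all $i$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\chi\in X(\hat\pi)_\ell$, then $\hat\pi$ is induced from $\Gamma_\chi$, so it contains a lattice induced from $\Gamma_\chi$. If $\chi\in X(\pi)_\ell$, a $\chi$-grading of $\pi$ passes to the Jacquet modules, because unipotent elements have reduced norm $1$. In both cases we conclude by Lemmas \ref{lem:one} and \ref{lem:X}.
\end{proof}

\subsection{Descent of unitriangularity}

Let $\lambda$ be a map from $\Irr_k(\tg)$ to a finite partially ordered set which is constant on twist classes. We extend it to $\Irr_k(G)$ by giving the value $\lambda(\pi)$ to the members of the packet of $\pi$.

\begin{definition}
An element $x$ of the Grothendieck group of $\tg$ over $k$ has \emph{leading term} $\pi$ if $x-\pi$ is an integral combination of irreducible representations $\pi'$ with $\lambda(\pi')<\lambda(\pi)$.
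\end{definition}

The following is a version of \cite[Theorem 2.5]{De} which allows a non-cyclic quotient and multiplicities.

\begin{theorem}\label{thm:descent}
Let $\hat\pi\in\Irr_K(\tg)$ be integral. Suppose that $\rl(\hat\pi)$ has leading term $\pi$.
\begin{enumerate}
\item We have $X(\hat\pi)\leq X(\pi)$.
\item Suppose that equality holds. Then $\mu(\hat\pi)=\mu(\pi)$, and there is a $\tg$-equivariant bijection $\tau\mapsto\hat\tau$ from the packet of $\pi$ to that of $\hat\pi$ such that $\rl(\hat\tau)-\tau$ is a sum of irreducible $\tau'$ with $\lambda(\tau')<\lambda(\tau)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $\ell$-part of (a) is Corollary \ref{cor:one}(a). If $\chi\in X(\hat\pi)_{\ell'}$, then $\chi\pi$ occurs in $\rl(\hat\pi)$ and $\lambda(\chi\pi)=\lambda(\pi)$. Hence $\chi\pi\cong\pi$.

For (b), consider the matrix of multiplicities $[\rl(\hat\tau):\tau]$. Its rows are indexed by the packet of $\hat\pi$ and its columns by that of $\pi$. As $\tg$ is transitive on both, all rows have the same sum $u$, all columns have the same sum $v$, and $\kappa(\hat\pi)u=\kappa(\pi)v$. The other factors of $\rl(\hat\pi)$ are not twists of $\pi$, so their packets do not meet that of $\pi$. Restricting $\rl(\hat\pi)$ to $G$ therefore gives $\mu(\pi)=\mu(\hat\pi)v$. By Lemma \ref{lem:X}(a) and the hypothesis,
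\[
\kappa(\hat\pi)\mu(\hat\pi)^2=\kappa(\pi)\mu(\hat\pi)^2v^2=\kappa(\hat\pi)\mu(\hat\pi)^2uv .
\]
So $u=v=1$, and the matrix is a $\tg$-invariant permutation matrix.
\end{proof}

\section{Reminders on the representations of $\GL_m(D)$}\label{sec:rem}

\textbf{Notation.} Let $\R_R(D)$ be the direct sum over $m\geq0$ of the Grothendieck groups of $R$-representations of $\GL_m(D)$ of finite length. We call $m$ the degree. Normalised parabolic induction $\times$, defined using a fixed square root of $q$, makes $\R_R(D)$ a commutative graded ring. We put $\nu=|\Nrd|_F$. Multisets are written additively, and $\s(\rho)$ is the multiplicity of $\rho$ in $\s$.

\subsection{Multisegments}\label{sec:mult}

The facts (Z1)--(Z5) below are proved in \cite[\S\S6--9]{MS}; see also \cite{V98} for $D=F$ and \cite{Ta90} for $R=K$. Every irreducible representation has a unique cuspidal support and a unique supercuspidal support. To a cuspidal $R$-representation $\rho$ is attached a positive power $\nu_\rho$ of $\nu$. The \emph{segment} $[\rho,r]$ is the sequence $(\rho,\rho\nu_\rho,\dots,\rho\nu_\rho^{r-1})$. It determines an irreducible subrepresentation $Z(\rho,r)$ of the product of its terms.

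\begin{itemize}
\item[(Z1)] The non-zero Jacquet modules of $Z(\rho,r)$ with two blocks are the $Z(\rho,i)\otimes Z(\rho\nu_\rho^i,r-i)$. If $\hat\rho$ lifts $\rho$, then $Z(\hat\rho,r)$ lifts $Z(\rho,r)$. Over $K$, a product of such representations attached to pairwise unlinked segments is irreducible.

\item[(Z2)] A product of two cuspidal representations of different degrees is irreducible, and so does not depend on the order of the factors.
\end{itemize}

For the rest of this subsection $R=k$. We call \emph{non-degenerate} the irreducible representations that are called residually non-degenerate in \cite[\S8]{MS}. For $D=F$ they are those having a Whittaker model.

\begin{itemize}
\item[(Z3)] For each multiset $\s$ of supercuspidal representations there is exactly one non-degenerate representation $\St(\s)$ with supercuspidal support $\s$. Counting non-degenerate composition factors is a ring homomorphism $\R_k(D)\to\mathbb Z$. For $\rho$ cuspidal and $r\geq1$, $Z(\rho,r)$ is non-degenerate if and only if $r=1$.
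\end{itemize}

A \emph{multisegment} is a finite sum $\m=\sum_i[\rho_i,r_i]$ with all $\rho_i$ supercuspidal. We set
\[
I(\m)=\prod_iZ(\rho_i,r_i),\qquad
\m^{(j)}=\sum_{i:\,r_i\geq j}\rho_i\nu_{\rho_i}^{\,r_i-j},\qquad
\lambda(\m)=(\deg\m^{(1)},\deg\m^{(2)},\dots).
\]
The partitions $\lambda(\m)$ are ordered by dominance.

\begin{itemize}
\item[(Z4)] Let $t=\max r_i$. Then $\St(\m^{(t)})\otimes\dots\otimes\St(\m^{(1)})$ has multiplicity one in the corresponding Jacquet module of $I(\m)$. Let $Z(\m)$ be the composition factor of $I(\m)$ from which it comes. The map $\m\mapsto Z(\m)$ is a bijection onto the irreducible representations, and $I(\m)-Z(\m)$ is a sum of $Z(\n)$ with $\lambda(\n)<\lambda(\m)$.
\end{itemize}

In particular $\St(\s)=Z(\s)$, where $\s$ is viewed as a sum of segments of length one. The \emph{cycle} of a supercuspidal $\rho$ is the sum of the distinct $\rho\nu_\rho^i$. Its size divides the order of $\nu_\rho$, so it is prime to $\ell$. We need one case of the description of the cuspidal support of $Z(\m)$ by aperiodic multisegments.

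\begin{itemize}
\item[(Z5)] Let $\s$ be supported on one cycle $\mathfrak c$ of size at least $2$, and write $\s=\s'+c\,\mathfrak c$ with $c$ maximal. The cuspidal support of $\St(\s)$ consists of $\s'$ together with cuspidal representations whose supercuspidal supports are positive multiples of $\mathfrak c$.
\end{itemize}

By (Z4), $\R_k(D)$ is the polynomial ring on the $Z(\rho,r)$ with $\rho$ supercuspidal. Supercuspidal representations lift (see \S\ref{sec:types}), so (Z1) gives $\chi I(\m)=I(\chi\m)$. Induction on $\lambda(\m)$ then gives $\chi Z(\m)=Z(\chi\m)$.

From now on, leading terms refer to the map $Z(\m)\mapsto\lambda(\m)$. An element $x$ has leading term $Z(\m)$ if and only if $x-I(\m)$ is an integral combination of the $I(\n)$ with $\lambda(\n)<\lambda(\m)$. Since $I$ is multiplicative and $\lambda$ is additive, we obtain:

\begin{lem}\label{lem:lead}
If $x$ and $x'$ have leading terms $Z(\m)$ and $Z(\m')$, then $x\times x'$ has leading term $Z(\m+\m')$.
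\end{lem}

\subsection{Types}\label{sec:types}

Let $\rho$ be a supercuspidal $k$-representation of $\GL_a(D)$. The theory of types (\cite[\S\S3, 5]{MSt} and \cite[\S\S5, 6, 8]{MS}) provides the following objects.

There is a field extension $E\subset M_a(D)$ of $F$ with centraliser $M_f(D')$, where $D'$ is a central division $E$-algebra. Let $\mathcal O'$, $\mathbf d$ and $\varpi$ be the ring of integers, the residue field and a uniformiser of $D'$. For $t\geq1$ we embed $E$ diagonally in $M_{ta}(D)$. Its centraliser is then $M_{tf}(D')$, and we let $\varpi_t$ be the scalar matrix $\varpi$ in this algebra.

There are compact open subgroups $J^1_t\lhd J_t$ of $\GL_{ta}(D)$, normalised by $\varpi_t$, with $J_t^1$ pro-$p$ and
\[
J_t=\GL_{tf}(\mathcal O')J^1_t,\qquad J_t/J^1_t=\GL_{tf}(\mathbf d).
\]
The element $\varpi_t$ acts on the quotient by a field automorphism. Finally, there are representations $\xi_t$ of $\langle\varpi_t\rangle J_t$, extending suitable $\beta$-extensions, and a supercuspidal $k$-representation $\varrho$ of $\GL_f(\mathbf d)$, with the properties below. Here $b$ is the number of conjugates of $\varrho$ under $\varpi_1$, and $\mathrm{st}_t$ is the generic composition factor of the Harish-Chandra product of $t$ copies of $\varrho$.

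\begin{itemize}
\item[(T1)] The representation $\rho$ is compactly induced from $\langle\varpi_1^b\rangle J_1$, and it has a lift compactly induced from the same group.
\item[(T2)] If $\s$ is a sum of $t$ unramified twists of $\rho$, then $\mathrm{st}_t$ has multiplicity one in the representation $\Hom_{J^1_t}(\xi_t,\St(\s))$ of $\GL_{tf}(\mathbf d)$.
\end{itemize}

We also need two facts about the finite group. The irreducible representations with supercuspidal support $t\varrho$ are those belonging to a certain sum of blocks \cite{BM}, and $\mathrm{st}_t$ is the only generic one among them. Moreover, by \cite{KT} (see also \cite[Proposition 4.9]{De}),
\begin{equation}\label{eq:KT}
\text{the length of }\mathrm{st}_t|_{\SL_{tf}(\mathbf d)}\text{ has $\ell$-part }\gcd(t,|\mathbf d^\times|)_\ell .
\end{equation}

\subsection{The Langlands and Jacquet--Langlands correspondences}

For $\sigma\in\Irr_R(W_F)$ put $s(\sigma)=d/\gcd(d,\dim\sigma)$. Let $\hat\sigma\mapsto\rho_F(\hat\sigma)$ be the Langlands bijection from $\Irr_K(W_F)$ to the cuspidal $K$-representations of the groups $\GL_n(F)$.

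\begin{itemize}
\item[(L1)] (Badulescu \cite{Ba}.) The Jacquet--Langlands correspondence extends to a ring homomorphism $\LJ:\R_K(F)\to\R_K(D)$. There is a bijection $\hat\sigma\mapsto\rho_D(\hat\sigma)$, compatible with twisting, from $\Irr_K(W_F)$ to the cuspidal $K$-representations of the groups $\GL_m(D)$, such that, with $s=s(\hat\sigma)$,
\[
\LJ\big((-1)^{j}Z(\rho_F(\hat\sigma),j)\big)=
\begin{cases}(-1)^{j/s}Z(\rho_D(\hat\sigma),j/s)&\text{if }s\mid j,\\0&\text{otherwise.}\end{cases}
\]

\item[(L2)] (Vign\'eras \cite{V96,V01}.) There is a bijection $\rho_F$ from $\Irr_k(W_F)$ to the supercuspidal $k$-representations of the groups $\GL_n(F)$ with the following property. If $\hat\sigma$ is integral and $\rl(\hat\sigma)=\sum\sigma_i$, then the reduction of $\rho_F(\hat\sigma)$ is irreducible and cuspidal, with supercuspidal support $\sum\rho_F(\sigma_i)$.

\item[(L3)] (Dat \cite{Da} for $m=1$, M\'inguez and S\'echerre \cite{MSj} in general.) There is a ring homomorphism $\LJ_k:\R_k(F)\to\R_k(D)$ with $\LJ_k\circ\rl=\rl\circ\LJ$ on integral representations. There is a bijection $\rho_D$ from $\Irr_k(W_F)$ to the supercuspidal $k$-representations of the groups $\GL_m(D)$ such that $\rho_D(\hat\sigma)$ lifts $\rho_D(\sigma)$ if and only if $\hat\sigma$ lifts $\sigma$.
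\end{itemize}

The second part of (L3) is the correspondence between super-Speh representations of \cite{MSj}, combined with (L2). The representation $\rho_D(\hat\sigma)$ is integral when $\hat\sigma$ is. As our segments are not centred, it differs from the usual normalisation by an unramified twist.

We write $[\sigma,r]$ for $[\rho_D(\sigma),r]$. For $\rho=\rho_D(\sigma)$ we put $X_\rho=X(\sigma)_\ell$, a group which depends only on the twist class of $\rho$. By Lemma \ref{lem:X}(c), the set $X(\m)$ of the introduction is a group, with
\begin{equation}\label{eq:Xm}
\begin{aligned}
X(\m)_{\ell'}&=\{\chi\in\X_{\ell'}\mid\chi\m=\m\},\\
X(\m)_\ell&=\{\chi\in\X_\ell\mid\chi^{\m([\rho,r])}\in X_\rho\text{ for all }\rho\text{ and }r\}.
\end{aligned}
\end{equation}

\section{Packets and basic sets for $\SL_m(D)$}\label{sec:main}

We first prove that $X(Z(\m))\leq X(\m)$. We then construct an $\ell$-adic representation which is fixed by $X(\m)$ and whose reduction has leading term $Z(\m)$.

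\subsection{Bounding the size of a packet}

\begin{prop}\label{prop:type}
Let $\s$ be a sum of $t$ unramified twists of a supercuspidal $k$-representation $\rho$. If $\chi\in X(\St(\s))_\ell$, then $\chi^t\in X_\rho$.
\end{prop}

\begin{proof}
We use the notation of \S\ref{sec:types}. As $\chi$ has $\ell$-power order, $\chi\circ\Nrd$ is trivial on $J_t^1$. A $\chi$-grading of $\St(\s)$ therefore induces a grading of
\[
V=\Hom_{J^1_t}(\xi_t,\St(\s)),
\]
in which $g\in\langle\varpi_t\rangle J_t$ multiplies degrees by $\chi(\Nrd g)$. We shall show that $\chi^t\circ\Nrd$ is trivial on $J_1$ and on $\varpi_1^b$.

On $\GL_{tf}(\mathbf d)$ the character $\chi\circ\Nrd$ induces $\chi_0\circ\det$. Here $\chi_0$ is the character of $\mathbf d^\times$ defined by $\chi\circ N_{E/F}\circ\Nrd_{D'/E}$, so it does not depend on $t$. The grading shows that $V$, as a representation of $\GL_{tf}(\mathbf d)$, is induced from the kernel of $\chi_0\circ\det$. By (T2) and Lemma \ref{lem:one}, so is $\mathrm{st}_t$. The order of $\chi_0$ then divides the length in \eqref{eq:KT}, whence $\chi_0^t=1$. Thus $\chi^t\circ\Nrd$ is trivial on $J_1$.

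Let $U$ be the upper unitriangular subgroup of $\GL_{tf}(\mathbf d)$. Choose a non-trivial character $\psi_0:\mathbb F_p\to k^\times$, and let $e_\psi\in kU$ be the idempotent of the generic character
\[
\psi(u)=\psi_0\big(\mathrm{tr}_{\mathbf d/\mathbb F_p}\textstyle\sum_iu_{i,i+1}\big).
\]
Let $\epsilon$ be the sum of the block idempotents belonging to the support $t\varrho$. By (T2) and uniqueness of Whittaker models, $\epsilon e_\psi V$ is a line.

Block idempotents are supported on $\ell'$-elements, and so is $e_\psi$. Hence $\epsilon e_\psi$ preserves degrees, and the line is homogeneous. On the other hand $\varpi_t^b$ fixes $\psi$ and the support $t\varrho$. It therefore commutes with $\epsilon e_\psi$ and stabilises the line. It follows that
\[
1=\chi(\Nrd\varpi_t^b)=\chi^t(\Nrd\varpi_1^b).
\]

By (T1), $\chi^t$ now fixes a lift $\rho_D(\hat\sigma)$ of $\rho=\rho_D(\sigma)$. So it fixes $\hat\sigma$, which lifts $\sigma$ by (L3). Corollary \ref{cor:one}(a) gives $\chi^t\in X(\sigma)$.
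\end{proof}

\begin{lem}\label{lem:split}
Let $\s\neq0$ be a multiset of supercuspidal $k$-representations which is neither a multiple of one representation nor a multiple of a cycle. Then $\s=\s'+\s''$ with $\s',\s''\ne0$, in such a way that $\St(\s')\otimes\St(\s'')$ has multiplicity one in a Jacquet module of $\St(\s)$.
\end{lem}

\begin{proof}
Suppose first that the set underlying $\s$ is not a single cycle. If $\s$ contains some $\rho$ but not $\rho\nu_\rho$, let $\s'$ consist of all the copies of $\rho$. Otherwise the underlying set is a union of several cycles, and we let $\s'$ be the part of $\s$ lying on one of them. In both cases $\s''=\s-\s'$ is non-zero, and it contains neither $\rho$ nor $\rho\nu_\rho$ for any $\rho$ in $\s'$.

Let $\n$ be a multisegment. By the geometric lemma, (Z1) and (Z3), the multiplicity of $\St(\s')\otimes\St(\s'')$ in the Jacquet module of $I(\n)$ counts certain ways of cutting every segment of $\n$ in two. All pieces must have length at most one, the initial pieces must add up to $\s'$, and the final pieces to $\s''$. There is one such way if $\n=\s$, and none otherwise. As $Z(\n)$ is a factor of $I(\n)$, the unique occurrence in $I(\s)$ comes from $Z(\s)=\St(\s)$.

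Suppose now that the underlying set is one cycle $\mathfrak c$, necessarily of size at least $2$. Let $\s''$ be the largest multiple of $\mathfrak c$ contained in $\s$, and put $\s'=\s-\s''$. Both are non-zero. By (Z5) and (Z2), $\St(\s)$ embeds in $P'\times P''$. Here $P'$ is a product of the members of $\s'$, and $P''$ is a product of cuspidal representations whose supercuspidal supports are multiples of $\mathfrak c$.

Then $\St(\s)$ embeds in $\pi'\times\pi''$ for some composition factors $\pi'$ of $P'$ and $\pi''$ of $P''$. By (Z3) these are $\St(\s')$ and $\St(\s'')$. By Frobenius reciprocity their tensor product occurs in the Jacquet module of $\St(\s)$. Since $\s'$ misses a member of $\mathfrak c$, the only subfamily of the cuspidal factors of $P'\times P''$ with supercuspidal support $\s'$ is the one forming $P'$. The geometric lemma and (Z3) now show that the multiplicity is one, even in the Jacquet module of $P'\times P''$.
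\end{proof}

\begin{prop}\label{prop:upper}
For every multisegment $\m$ we have $X(Z(\m))\leq X(\m)$.
\end{prop}

\begin{proof}
The $\ell'$-parts agree, by Lemma \ref{lem:X}(b) and the equality $\chi Z(\m)=Z(\chi\m)$. For the $\ell$-parts we first prove
\begin{equation}\label{eq:gen}
\chi\in X(\St(\s))_\ell\quad\Longrightarrow\quad\chi^{\s(\rho)}\in X_\rho\ \text{ for all }\rho .
\end{equation}
If $\s$ is a multiple of one representation, this is Proposition \ref{prop:type}. If $\s$ is a multiple of a cycle, it follows from the same proposition, because the size of a cycle is prime to $\ell$. In any other case, Lemma \ref{lem:split} and Corollary \ref{cor:one}(b) put $\chi$ in both $X(\St(\s'))$ and $X(\St(\s''))$, and \eqref{eq:gen} follows by induction on the degree.

Now let $\chi\in X(Z(\m))_\ell$. By (Z4) and Corollary \ref{cor:one}(b), $\chi$ lies in every $X(\St(\m^{(j)}))$. The definition of $\m^{(j)}$ gives
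\[
\m([\rho,r])=\m^{(r)}(\rho)-\m^{(r+1)}(\rho\nu_\rho^{-1}).
\]
Since $X_{\rho\nu_\rho^{-1}}=X_\rho$, we deduce from \eqref{eq:gen} that $\chi^{\m([\rho,r])}\in X_\rho$.
\end{proof}

\subsection{Finding suitable representations of the Weil group}

The representation $h$ in the next proof plays the part of the $\ell$-element of \cite[Proposition 4.4]{De}. When $q\not\equiv1\bmod\ell$, a Frobenius element acts on it as the diagonal element used there. When $q\equiv1\bmod\ell$, inertia acts on it through elements modelled on those of \cite{KT} (see \cite[Remark 4.5]{De}).

\begin{prop}\label{prop:weil}
Let $\sigma\in\Irr_k(W_F)$ and let $N$ be a power of $\ell$. There is a $K$-representation $\Phi(\sigma,N)$ of $W_F$ with finite image such that:
\begin{enumerate}
\item $\rl(\Phi(\sigma,N))=N\sigma$, and if $q\not\equiv1\bmod\ell$ every irreducible constituent of $\Phi(\sigma,N)$ lifts $\sigma$;
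\item $\Phi(\sigma,N)$ is fixed by every $\chi\in\X_\ell$ with $\chi^N\in X(\sigma)$;
\item $\Phi(\eta\sigma,N)\cong\eta\Phi(\sigma,N)$ for all $\eta\in\X_{\ell'}$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat one $\sigma$ in each twist class, with (c) replaced by the condition that $A=X(\sigma)_{\ell'}$ fixes $\Phi(\sigma,N)$. We can then use (c) as a definition.

Let $L/F$ be the abelian $\ell$-extension cut out by $X(\sigma)_\ell$. By Lemma \ref{lem:X}(c) we have $\sigma=\Ind_{W_L}^{W_F}\sigma_0$, and $\mathrm{Gal}(L/F)$ permutes the constituents of $\sigma|_{W_L}$ simply transitively. Twisting by $A$ commutes with this action, so it is given by a homomorphism $A\to\mathrm{Gal}(L/F)$. The two groups have coprime orders, so $A$ fixes $\sigma_0$.

We next lift $\sigma_0$. For $\eta\in A$, with reduction $\bar\eta$, choose a matrix $T_\eta$ such that
\begin{equation}\label{eq:T}
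T_\eta\sigma_0(w)T_\eta^{-1}=\bar\eta(w)\sigma_0(w)\qquad(w\in W_L).
\end{equation}
The group $H$ generated by $\sigma_0(W_L)$ and the $T_\eta$ is a finitely generated linear group over $\overline{\mathbb F}_\ell$, so it is finite. By \eqref{eq:T} and Schur's lemma, the $T_\eta$ are central in $H$ modulo scalars. As $\sigma_0(W_L)$ is solvable, so is $H$. By the Fong--Swan theorem, the natural representation of $H$ lifts to $K$. In the lift, the central $\ell'$-element $\bar\eta(w)$ acts by $\eta(w)$. Hence \eqref{eq:T} shows that we obtain a lift $\hat\sigma_0$ of $\sigma_0$ which has finite image and is fixed by $A$.

If $\chi$ is as in (b), then $\chi|_{W_L}$ has order dividing $N$. We construct an $N$-dimensional $K$-representation $h$ of $W_L$ which is fixed by all these restrictions and whose image is a finite $\ell$-group.

If $q\not\equiv1\bmod\ell$, all elements of $\X_\ell$ are unramified. We take for $h$ the sum of the unramified characters of $W_L$ of order dividing $N$.

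If $q\equiv1\bmod\ell$, let $Q$ be the cardinality of the residue field of $L$, and let $L'/L$ be unramified of degree $N$. Put $B=\gcd(N,Q-1)$ and $C=(Q-1)_\ell$. Then $BC$ divides both $Q^N-1$ and $(Q-1)^2$. We regard characters of $\mathbb F_{Q^N}^\times$ as tame characters of $L'^\times$ which are trivial on a fixed uniformiser of $L$. Let $\theta$ be such a character of order $BC$, and put
\[
h=\Ind_{W_{L'}}^{W_L}\theta .
\]
Its image is a finite $\ell$-group. Let $\omega$ be a character of $L^\times$ with $\omega^N=1$. Then $\omega\circ N_{L'/L}$ is a character of $\mathbb F_{Q^N}^\times$ of order dividing $B$. It therefore equals $\theta^{i(Q-1)}$ for some $i\geq0$. Now
\[
\theta\cdot\theta^{i(Q-1)}=\theta^{Q^i}
\]
is a Galois conjugate of $\theta$, so $\omega h\cong h$.

In both cases we put $\Phi(\sigma,N)=\Ind_{W_L}^{W_F}(\hat\sigma_0\otimes h)$. It is fixed by $A$ and satisfies (b). The composition factors of the reduction of $h$ are trivial, and in the first case $h$ is a sum of characters. This gives (a).
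\end{proof}

\subsection{Changing the lift while keeping the leading term}

A constituent $\hat\sigma$ of $\Phi(\sigma,N)$ may have $s(\hat\sigma)<s(\sigma)$. The next proposition shows that lengthening the segment makes up for this. Reductions of the representations $Z(\hat\rho,r)$ are also studied in \cite{MSj}, from whose results we derive the statement.

\begin{prop}\label{prop:speh}
Let $\hat\sigma\in\Irr_K(W_F)$ be integral with $\rl(\hat\sigma)=N\sigma$, where $\sigma$ is irreducible. Suppose that $N=1$ or $q\equiv1\bmod\ell$. Then $a=s(\sigma)/s(\hat\sigma)$ is an integer, and for all $r\geq1$ the reduction of $Z(\rho_D(\hat\sigma),ar)$ has leading term $Z(N[\sigma,r])$.
\end{prop}

\begin{proof}
Put $s=s(\sigma)$. The definition of $s$ gives $a=\gcd(s,N)$. If $N=1$, the claim follows from (L3) and (Z1). So suppose that $q\equiv1\bmod\ell$. Then $\nu$ is trivial over $k$.

Let $\tau=\rho_F(\sigma)$ and $\rho=\rho_D(\sigma)$. By (Z4), the irreducible representations whose supercuspidal support is a multiple of $\tau$ span the polynomial ring on the $Z(\tau,j)$. We identify it with the ring of symmetric functions in $x_1,x_2,\dots$, by sending $Z(\tau,j)$ to the elementary symmetric function $e_j(x)$. In the same way we identify $Z(\rho,j)$ with $e_j(y)$.

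For $V$ in the first ring, the coefficient of $x_1^{\alpha_1}x_2^{\alpha_2}\cdots$ counts the tensor products of non-degenerate representations in the Jacquet module of $V$ with blocks of sizes $\alpha_i\deg\tau$. Indeed, the generating series of these numbers is multiplicative in $V$, by the geometric lemma and (Z3). It equals $e_j(x)$ for $V=Z(\tau,j)$, by (Z1) and (Z3).

By (L2), the reduction $\tau'$ of $\rho_F(\hat\sigma)$ is cuspidal with supercuspidal support $N\tau$. Applying (Z1) and (Z3) to $\tau'$, we find
\[
\rl\big(Z(\rho_F(\hat\sigma),j)\big)=Z(\tau',j)=e_j(x_1^N,x_2^N,\dots).
\]
After extending scalars to $\mathbb C$, this can be written as
\begin{equation}\label{eq:series}
\sum_{j\geq0}(-1)^j\,\rl\big(Z(\rho_F(\hat\sigma),j)\big)T^{Nj}=\prod_{\zeta^N=1}\prod_i(1-\zeta Tx_i).
\end{equation}

Next, (L1), (L3) and (Z1), applied to the lift $\Phi(\sigma,1)$ of $\sigma$, show that $\LJ_k$ sends $\prod_i(1-Tx_i)$ to $\prod_i(1-T^sy_i)$. Put $v=N/a$, so that $Ns(\hat\sigma)=sv$. As $\zeta$ runs over the $N$-th roots of unity, $\zeta^s$ runs $a$ times over the $v$-th roots of unity. Applying $\LJ_k$ to \eqref{eq:series}, and using (L1) and (L3) on the left, we get
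\[
\sum_{j\geq0}(-1)^j\,\rl\big(Z(\rho_D(\hat\sigma),j)\big)T^{svj}=\prod_i(1-T^{sv}y_i^v)^a .
\]
Therefore
\begin{equation}\label{eq:speh}
\rl\big(Z(\rho_D(\hat\sigma),ar)\big)=\sum_{j_1+j_2+\dots=ar}\ \prod_i\binom a{j_i}y_i^{vj_i}.
\end{equation}
All exponents here are at most $N$, and $y_1^N\cdots y_r^N$ has coefficient $1$. So \eqref{eq:speh} is the monomial symmetric function of the partition $(N^r)$, plus monomial symmetric functions of smaller partitions.

If $\beta$ is a partition with conjugate $\beta'$, then $e_\beta=\prod_ie_{\beta_i}$ is the monomial symmetric function of $\beta'$ plus smaller ones \cite[I.2]{Mac}. Hence \eqref{eq:speh} is $e_r^N$ plus an integral combination of the $e_\beta$ with $\beta'<(N^r)$. Finally $e_\beta=I(\n)$ for $\n=\sum_i[\rho,\beta_i]$, and $\lambda(\n)=(\deg\rho)\beta'$. The result follows.
\end{proof}

For a segment $[\sigma,r]$ and an integer $c\geq1$, we put
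\[
P(\sigma,r,c)=\prod_{\hat\sigma}Z\Big(\rho_D(\hat\sigma),\ \frac{s(\sigma)}{s(\hat\sigma)}\,r\Big),
\]
where $\hat\sigma$ runs over the irreducible constituents of $\Phi(\sigma,c_\ell)^{\oplus c_{\ell'}}$, counted with multiplicity. For a multisegment $\m$ we then define
\begin{equation}\label{eq:lift}
\hat\pi(\m)=\prod_{[\sigma,r]}P\big(\sigma,r,\m([\sigma,r])\big),
\end{equation}
the product being over the distinct segments of $\m$.

\begin{prop}\label{prop:lift}
The representation $\hat\pi(\m)$ is integral and irreducible, its reduction has leading term $Z(\m)$, and $X(\m)\leq X(\hat\pi(\m))$.
\end{prop}

\begin{proof}
All the $\hat\sigma$ that occur have finite image, so $\hat\pi(\m)$ is integral. For the same reason, a relation $\rho_D(\hat\sigma')\cong\rho_D(\hat\sigma)\nu^j$ between two of them forces $j=0$. Two of the segments that lie on the same line thus have the same first term, so one contains the other and they are not linked. Irreducibility follows from (Z1).

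By Proposition \ref{prop:weil}(a), Proposition \ref{prop:speh} applies to every factor of $P(\sigma,r,c)$, and the corresponding integers $N$ add up to $c$. Lemma \ref{lem:lead} then gives the leading term.

By \eqref{eq:Xm} and Proposition \ref{prop:weil}(b), an element of $X(\m)_\ell$ permutes the factors of each $P(\sigma,r,c)$ in \eqref{eq:lift}; note that $s(\hat\sigma)$ depends only on $\dim\hat\sigma$. By Proposition \ref{prop:weil}(c), an element of $X(\m)_{\ell'}$ permutes the $P(\sigma,r,c)$ themselves. So $X(\m)$ fixes $\hat\pi(\m)$, and Lemma \ref{lem:X}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Proposition \ref{prop:lift}, Theorem \ref{thm:descent}(a) and Proposition \ref{prop:upper} give
\[
X(\m)\leq X(\hat\pi(\m))\leq X(Z(\m))\leq X(\m).
\]
So the three groups are equal, and Theorem \ref{thm:descent}(b) applies to $\hat\pi(\m)$. The packets attached to representatives of the twist classes partition $\Irr_k(G)$. This proves Theorem \ref{B}.

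The first part of Theorem \ref{A} follows from Lemma \ref{lem:X}(a) and (c). If $D=F$, then $\mu(\hat\pi(\m))=1$ by \cite{Ta92}. Hence $\mu(Z(\m))=1$, and Lemma \ref{lem:X}(a) gives the second part.
\end{proof}

\subsection{Concluding remarks}

In characteristic zero, a packet of $G$ is indexed by the irreducible representations, with central character prescribed by $D$, of a finite group attached to the Langlands parameter. Their dimensions are the multiplicities \cite{HS,ABPS}. By Theorem \ref{B}, the data attached in this way to $\hat\pi(\m)$ index the packet of $Z(\m)$. If $\m$ is a single segment, then $\hat\pi(\m)$ lifts $Z(\m)$, so every member of the packet lifts. This applies in particular to the packet of a supercuspidal representation.

For $\tg=\GL_2(F)$ and $\ell=2$, Theorem \ref{A} gives packets of size $4$ for $\m=2[1,1]$ and its twists, of size $2$ for supercuspidal representations, and of size $1$ otherwise. This agrees with \cite{HV}.

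For an example where the length of a segment changes, let $D$ be a quaternion algebra, $\ell=2$ and $\m=2[1,1]$. Then $X(\m)$ consists of the four characters of order at most $2$, and $\Phi(1,2)$ is irreducible. It corresponds to a representation $\hat\rho$ of $D^\times$, and $\hat\pi(\m)=Z(\hat\rho,2)$. By \eqref{eq:speh} its reduction is $e_1^2+2e_2$. The packet of $Z(\m)$ in $\SL_2(D)$ has four elements.

Our basic set is stable under conjugation by $\tg$. The basic sets of \cite{De} are stable under all automorphisms, and we end by showing that this cannot be achieved over $F$.

\begin{prop}
Suppose that $\ell$ is odd and divides $q-1$, and let $G=\SL_\ell(F)$. Let $\mathcal B$ be a set of integral irreducible $K$-representations of $G$ which $\rl$ maps bijectively onto a basis of the Grothendieck group over $k$. Then $\mathcal B$ is not stable under both $\GL_\ell(F)$ and the transpose-inverse automorphism $\gamma$.
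\end{prop}

\begin{proof}
Let $\Pi$ be the packet of $Z(\ell[1,1])$, the generic factor of $1\times\dots\times1$. It is $\gamma$-stable. By Theorem \ref{A}, the group $S=F^\times/F^{\times\ell}$, of order $\ell^2$, permutes it simply transitively. For some $\hat\tau\in\mathcal B$, the number of composition factors of $\rl(\hat\tau)$ lying in $\Pi$ is prime to $\ell$. The stabiliser of $\hat\tau$ in $S$ is then trivial. So $\hat\tau$ lies in the packet of some $\hat\pi$ which is fixed by all characters of $S$.

These characters act freely on the cuspidal representations of $\GL_j(F)$ for $0<j<\ell$, as one sees on central characters. They preserve the cuspidal support of $\hat\pi$, which has at most $\ell$ members. Hence $\hat\pi$ is cuspidal, and after twisting we may take it integral. Its reduction is irreducible by (L2), so $\rl$ maps its packet bijectively onto $\Pi$.

The parameter of $\hat\pi$ is fixed by an unramified character of order $\ell$. It is therefore induced from a character $\theta$ of the unramified extension $E/F$ of degree $\ell$. It is also fixed by a ramified character of order $\ell$. So, for some $0<i<\ell$, the character $\theta^{q^i-1}$ has order $\ell$ on the subgroup $\mathbb F_{q^\ell}^\times$ of $E^\times$. Since
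\[
(q^i-1)_\ell=(q-1)_\ell\qquad\text{and}\qquad(q^\ell-1)_\ell=\ell\,(q-1)_\ell,
\]
the character $\theta$ is faithful on the Sylow $\ell$-subgroup of $\mathbb F_{q^\ell}^\times$.

The central character of $\hat\tau$ is the restriction of $\theta$ to the $\ell$-th roots of unity, so it has order $\ell$. It is inverted by $\gamma$. Thus ${}^\gamma\hat\tau$ is not a $\GL_\ell(F)$-conjugate of $\hat\tau$, although it has the same reduction as one of these conjugates. The two cannot both belong to $\mathcal B$.
\end{proof}

\end{document}
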